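\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Et}{E_{\mathrm{tr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The number of divergent series solutions]{The number of divergent Puiseux series solutions of first order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
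Let $F(x,y,y')=0$ be an algebraic differential equation of degrees $a,b,c$ in $x,y,y'$. We prove that, up to conjugation and at all points of the Riemann sphere together, it has at most $ab(3c-1)+a+b$ divergent formal Puiseux series solutions, and none if $abc=0$. The bound is attained whenever $a,b$ are even and $c$ is odd and large, and it is asymptotically exact as the three degrees grow. For $c=1$ the maximum is exactly $ab+a+b$.
\end{abstract}

\maketitle

\noindent\textbf{keywords} Algebraic differential equation, formal Puiseux series solution, divergent solution, holomorphic foliation, saddle-node.

\section{Introduction}

We count the divergent formal Puiseux series solutions of an equation $F(x,y,y')=0$, where $F$ is any nonzero polynomial, of degrees $a,b,c$ in its three variables. Cano, Falkensteiner and Sendra \cite{CFS} proved that for autonomous equations, that is for $a=0$, there are none, neither at finite points nor at infinity. Euler's equation $x^2y'=y-x$ shows that this fails in general. We extend their theorem to all first order equations in a quantitative form: the number of divergent solutions, up to conjugation, is at most
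\[
0\ \text{ if } abc=0,\qquad ab+a+b\ \text{ if } c=1,\qquad ab(3c-1)+a+b\ \text{ if } c\ge2 .
\]
The second bound is attained for all $a,b\geq1$. The third is attained if $a,b$ are even and $c\ge 50ab$ is odd, and the true maximum is asymptotic to $3abc$ as $\min(a,b,c)\to\infty$. We do not determine the exact maximum for the remaining triples.

The convergence theorem of \cite{CFS} was carried over to autonomous systems of dimension one in \cite{CFS2,CFRS}. For non-autonomous equations, Dragovi\'c, Gontsov and Goryuchkina \cite{DGG} deduce from Painlev\'e's theorem that divergence occurs at finitely many points only. They also prove convergence at points where no coefficient of the equation vanishes, provided that the first term of the series has nonzero exponent and comes from a simple root of a characteristic polynomial. Their examples show that divergence does occur when these hypotheses are dropped. Our bound requires no hypothesis on the equation, the point or the series.

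That the number in question is finite follows readily from Seidenberg's theorem \cite{Se}, since divergent solutions correspond to saddle-nodes of a foliation. This alone gives no bound, because the number of blow-ups is not controlled by the degrees. For non-dicritical germs on a smooth surface, separatrices are bounded in terms of the Milnor number in \cite{CF}. Here the foliation may be dicritical, and it lives on the surface $F=0$, whose singularities are arbitrary. We combine a logarithmic Chern class computation with results of Camacho, Miyaoka and McQuillan. To our knowledge, no bound in terms of the degrees of $F$ has been given before.

The paper is organized in three further sections. Section~\ref{s2} collects the facts on foliations that we use. Section~\ref{s3} proves the upper bound (Theorem~\ref{main}) and derives a bound for autonomous equations of second order. Section~\ref{s4} constructs equations with many divergent solutions, for $c=1$ in Subsection~\ref{s41} and for higher degree in Subsection~\ref{s42}.

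\section{Puiseux series solutions and separatrices}\label{s2}

Let $0\ne F\in\C[x,y,p]$. A Puiseux series at $x_0\in\PP^1$ is a formal Laurent series in a root of $x-x_0$, or of $1/x$ if $x_0=\infty$. Two series are conjugate if they differ by the choice of this root.

\begin{definition}
A \emph{solution branch} is a conjugacy class of Puiseux series solutions of $F(x,y,y')=0$. We denote by $\nu(F)$ the number of divergent solution branches at all points of $\PP^1$ together. We write $\nu(a,b,c)$ for the supremum of $\nu(F)$ over all $F\neq0$ of partial degrees at most $a,b,c$.
\end{definition}

A branch can also be viewed as an irreducible parametrization $(x(t),y(t))\in\C((t))^2$, with $x(t)$ non-constant, up to a change of parameter. It converges if and only if it has a convergent parametrization. By the theorem of Briot and Bouquet (see \cite[Section 3]{CFS}), if $g$ is holomorphic at $(0,u_0)$, then all Puiseux series solutions of $z\,du/dz=g(z,u)$ with $u(0)=u_0$ converge.

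Let $\cF$ be a holomorphic foliation with canonical divisor $K_\cF$ on a smooth projective surface $X$. A curve is called negative definite if the intersection matrix of its components is so. We use the following results from Chapters 1--3, 7 and 8 of \cite{Br}.

\begin{enumerate}
\item[(F1)] (Seidenberg) After finitely many blow-ups $\cF$ is \emph{reduced}: at each singular point the eigenvalues satisfy $\lambda_1\ne0$ and $\lambda_2/\lambda_1\notin\mathbb{Q}_{>0}$. Such a point has exactly two formal separatrices, which are smooth and transverse. They converge, except possibly the one tangent to the kernel when $\lambda_2=0$ (the weak separatrix of a saddle-node). If it diverges, we speak of a \emph{divergent point}. The Milnor number $\mu_q$ of a divergent point $q$ is at least $2$.
\item[(F2)] If $C$ is a smooth invariant curve of genus $g$, then $K_\cF\cdot C=2g-2+\sum_q z_q(C)$. Here $q$ runs over the singular points on $C$, and $z_q(C)\ge1$ is the vanishing order along $C$ of a local vector field defining $\cF$. If $C$ is everywhere transverse to $\cF$, then $(K_\cF+C)\cdot C=0$.
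\item[(F3)] (Camacho \cite{Ca}) Let $\cF$ be reduced and let $T$ be a connected, negative definite, invariant curve whose dual graph is a tree. Then some singular point on $T$ has a convergent separatrix not contained in $T$.
\item[(F4)] (Miyaoka, McQuillan \cite{McQ}) If $\cF$ is reduced and has no rational first integral, then $K_\cF=P_0+A_0$, where $P_0$ is nef and $A_0$ is an effective $\mathbb{Q}$-divisor with negative definite, invariant support.
\end{enumerate}
Statement (F4) is usually given for relatively minimal models. It persists under blow-ups, because the exceptional curve is invariant and $K_\cF$ changes by a non-negative multiple of it.

\begin{lemma}\label{points}
Let $F$ be irreducible with $\nu(F)>0$. Let $X$ be a smooth projective model of the surface $F=0$ on which the foliation $\cF$ defined by $\omega=dy-p\,dx$ is reduced. Then the divergent solution branches correspond bijectively to the divergent points of $\cF$. Moreover, $\cF$ has no rational first integral, and the three partial degrees of $F$ are positive.
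\end{lemma}
\begin{proof}
By Puiseux's theorem a divergent solution $\varphi$ is transcendental over $\C(x)$. Hence $\deg_pF>0$, and substitution of $(x,\varphi,\varphi')$ embeds $\C(X)$ in $\C((t))$. This embedding defines an invariant formal curve on $X$ on which no non-constant rational function is constant. So there is no rational first integral. The formal curve diverges, and thus it is the weak separatrix of a divergent point. Conversely, such a separatrix lies in no algebraic curve and defines a solution branch. This branch diverges because $x$, $y$ and $p=dy/dx$ generate $\C(X)$.

In particular $\nu(F)$ is finite. If $\deg_xF=0$ or $\deg_yF=0$, then the series $\varphi(x+\epsilon)$, respectively $\varphi(x)+\epsilon$, with $\epsilon\in\C$ would give infinitely many divergent branches.
\end{proof}

\section{Divergent solution branches}\label{s3}

Until Theorem~\ref{main}, $F$ is irreducible with $\nu(F)>0$ and has partial degrees $a,b,c\ge1$. Let $d\le a+b$ be its total degree in $(x,y)$, and let $S\subset\C^2\times\PP^1$ be the closure of $\{F=0\}$. Let $U$ be the normalization of $S$ if $c\ge2$, and let $U=\C^2$ if $c=1$.

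Choose $X$ so that $\pi=(x,y):X\to\PP^2$ and $p:X\to\PP^1$ are morphisms. Then $X^\circ=\pi^{-1}(\C^2)$ maps properly and birationally onto $U$. Let $E_f$ be the union of the curves contracted by this map, and let $n$ be its number of connected components. Put $E_\infty=X\setminus X^\circ$ and $E=E_f+E_\infty$. The curve $E_\infty$ is connected, since it supports a nef and big divisor, and $\chi(X\setminus E)=\chi(U)-n$.

Let $\ell$ be the preimage of a generic line, $h$ a generic fibre of $p$, and $\ell^\circ,h^\circ$ their parts in $X^\circ$. Put
\[
L=\ell+h,\qquad \delta=c-\chi(\ell^\circ).
\]
We have $\ell^2=c$, $\ell\cdot h=d$ and $h^2=0$, so $L$ is nef and big. The curves with $L\cdot C=0$ lie in $E$, and their union is negative definite.

We may assume that $E$ has simple normal crossings. Since $dx$ and $dy$ are sections of $\Omega^1_{\PP^2}(\log \ell_\infty)(1)$, the form $\omega$ is a section of $\Omega^1_X(\log E)(L)$. Let $W\geq0$ be its divisor of zeros. The forms $dx,dy$ vanish along $E_f$ as logarithmic forms, so $W\ge E_f$. After further blow-ups we may assume that:
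\begin{itemize}
\item $\cF$ is reduced and $E\cup\Supp W$ has simple normal crossings;
\item the sum $\Et$ of the non-invariant components of $E$ is smooth and everywhere transverse to $\cF$;
\item every divergent point lies on $E$.
\end{itemize}
A divergent point then lies on exactly one component of $E$, which is its convergent separatrix. We write $\nu_T$ for the number of divergent points on a curve $T$. Finally put
\[
N=L-W,\qquad K=K_X+E+N\sim K_\cF+\Et .
\]

\begin{lemma}\label{chern}
Summing over the divergent points, we have
\[
\sum_q(\mu_q-1)\le\chi(U)-\chi(h^\circ)+\delta-c+2d-\big(n+W\cdot(K+L)-h\cdot E_f\big).
\]
\end{lemma}
\begin{proof}
The form $\omega$ gives a section of $\Omega^1_X(\log E)(N)$ with isolated zeros. At a divergent point $q$, write $E=\{t=0\}$ and let $t\alpha\,\partial_t+\beta\,\partial_z$ define $\cF$. The section is $\beta\,dt/t-\alpha\,dz$ up to a unit. Since $z_q(E)=1$, its multiplicity at $q$ is $\mu_q-1$. So the sum is at most
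\[
c_2\big(\Omega^1_X(\log E)(N)\big)=\chi(U)-n+N\cdot K .
\]
Now $N\cdot K=L\cdot(K_X+E+L)-W\cdot(K+L)$, and adjunction on $\ell$ and $h$ gives
$L\cdot(K_X+E+L)=-\chi(\ell^\circ)-\chi(h^\circ)+h\cdot E_f+2d$.
\end{proof}

It remains essentially to show that the expression in parentheses accounts for one more unit per divergent point. On a smooth invariant curve $C$, we call \emph{special} the singular points of $\cF$ and the points of $C\cap\Et$. At the latter we put $z_q(C)=1$. By (F2), $K\cdot C=2g-2+\sum z_q(C)$, summed over the special points, while $K\cdot C=0$ for $C\subset\Et$. If $C$ is an invariant component of $E$, adjunction gives
\begin{equation}\label{NC}
N\cdot C=\sum_q z_q(C)-\#\{\text{nodes of $E$ on $C$}\}\ \ge\ \nu_C .
\end{equation}
A special point on a union $T$ of invariant curves is \emph{free} if it is not a node of $T$.

\begin{lemma}\label{tree}
Let $T\subset E\cup\Supp W$ be a connected union of invariant curves.
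\begin{enumerate}
\item If $T$ has $k$ free special points, then $K\cdot T\ge k-2$.
\item If $T$ is negative definite, then $K\cdot T\ge\nu_T-1+\#(T\cap\Et)$.
\item If $T$ is negative definite and $K\cdot T<0$, then $K\cdot T=-1$, $T$ has exactly one free special point $q_T$, it does not meet $\Et$, and all the numbers $z_q$ on $T$ equal $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding over the components of $T$, we obtain
\[
K\cdot T=2p_a(T)-2+\sum_{q\text{ free}}z_q+\sum_{q\text{ node}}(z_q'+z_q''-2),
\]
where $z_q',z_q''$ refer to the two components through a node. If $T$ is negative definite, then either $p_a(T)\ge1$, or (F3) provides a free singular point which is not divergent. The three assertions follow.
\end{proof}

A \emph{tail} is a connected union $T$ of invariant curves with $L\cdot T=0$ and $K\cdot T<0$. Lemma~\ref{tree}(3) applies to it, and any other invariant curve can meet it only at $q_T$. We remove the tails from $K$ by Zariski's procedure.

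\begin{lemma}\label{zariski}
There are disjoint tails $T_i$ and effective $\mathbb{Q}$-divisors $A_i$ with support $T_i$ such that, for $A=\sum A_i$ and $P=K-A$:
\begin{enumerate}
\item $P\cdot C=0$ for every component $C$ of $T_i$, and the component through $q_{T_i}$ has coefficient $1/o_i$ in $A_i$, where $o_i$ is the absolute value of the determinant of the intersection matrix of $T_i$;
\item $(P+L)\cdot C\ge0$ for every component $C$ of $E\cup\Supp W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from $A=0$ and enlarge $A$ while keeping (1). Components of $\Et$ miss the tails, so they always satisfy $P\cdot C=0$. Suppose that $L\cdot C=0$ and $P\cdot C<0$. Then $C$ is invariant. Let $T_1,\dots,T_k$ be the tails that it meets and put $T=C+T_1+\dots+T_k$. We have
\begin{equation}\label{PC}
P\cdot C=K\cdot C-\sum_{i\le k}1/o_i\ \ge\ K\cdot C-k=K\cdot T .
\end{equation}
So $T$ is a tail, $q_T\in C$, and $P\cdot C=-1+\sum(1-1/o_i)$. As this is negative, at most one $o_i$ exceeds $1$. Hence $P\cdot C=-1/o$ with $o=o_1\cdots o_k$. Let $C^*\geq C$ be obtained by adding to $C$ the combination of components of $T_1,\dots,T_k$ that makes it orthogonal to all of them. Then $(C^*)^2=-o_T/o$, where $o_T$ is the absolute determinant of $T$. Replacing $T_1,\dots,T_k$ by $T$ and $A$ by $A+C^*/o_T$ therefore preserves (1). After finitely many steps, $P\cdot C\ge0$ whenever $L\cdot C=0$.

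With the notation of (F4), put $A'=A_0+\Et-A$, so that $P\equiv P_0+A'$. On each component $C$ of $A$ we have $A'\cdot C=-P_0\cdot C\le0$. Since $\Supp A$ is negative definite, $A'$ is effective. Thus $\Supp A\subset\Supp A_0$, and $P\cdot C\ge0$ if $C\not\subset\Supp(A_0+\Et)$.

The only case left in (2) is $C\subset\Supp A_0$ with $L\cdot C\ge1$. The union $T$ of $C$ and the tails $T_i$ meeting it lies in $\Supp A_0$, so it is negative definite. Then \eqref{PC} and Lemma~\ref{tree}(2) give $P\cdot C\ge-1$.
\end{proof}

Consider the union of the invariant components of $E$ that lie in $\Supp W$. We call its connected components \emph{blocks}. A block $T\subset E_\infty$ is \emph{pendant} if $\nu_T\ge1$, $L\cdot T=0$, and $T$ meets the rest of $E$ in a single point, which lies on an invariant component.

Let $C$ be an invariant component of $E$ not contained in $\Supp W$, so that $C\subset E_\infty$. Let $m_C$ be $\nu_C$ plus the number of pendant blocks meeting $C$. By \eqref{NC}, $m_C\le N\cdot C+W\cdot C=\ell\cdot C+h\cdot C$. Put
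\[
\rho=\sum_C\max(0,m_C-h\cdot C).
\]
Since $\ell\cdot E_\infty\le\ell^2=c$ and $h\cdot E_\infty\le h\cdot\ell=d$, we have
\begin{equation}\label{rho}
\rho\le c,\qquad \sum_C m_C\le d+\rho .
\end{equation}

\begin{proposition}\label{count}
We have $\sum_q\mu_q\le\chi(U)-\chi(h^\circ)+\delta-c+3d+\rho$.
\end{proposition}
\begin{proof}
By Lemma~\ref{chern} and \eqref{rho}, it is enough to prove that
\begin{equation}\label{goal}
\nu(F)\le n+W\cdot(K+L)-h\cdot E_f+\sum_Cm_C .
\end{equation}

First we compare tails and blocks. If a component $C$ of $T_i$ is not in $\Supp W$, then $W\cdot C=-N\cdot C\le0$, so $C$ misses $W$. Hence $T_i$ either lies in a block or misses all blocks. If $T_i$ lies in the block $T$, then
$A_i\cdot T=K\cdot T_i+A_i\cdot(T-T_i)\le-1+1/o_i\le0$.
So $P\cdot T\ge K\cdot T$ for every block.

By \eqref{NC}, $W\cdot A_i=-N\cdot A_i$ vanishes unless $q_{T_i}$ is a smooth point of $E$. In that case $T_i$ is a connected component of $E$. As $L\cdot E_\infty>0$, it is then a block in $E_f$, and $P\cdot T_i+W\cdot A_i=-1/o_i\ge K\cdot T_i$. From $W\cdot(K+L)=W\cdot(P+L)+W\cdot A$, Lemma~\ref{zariski}(2) and $W\ge E_f$, we conclude that
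\[
W\cdot(K+L)\ \ge\ h\cdot E_f+\sum_{T\subset E_f}K\cdot T+\sum_{T\subset E_\infty}(P+L)\cdot T,
\]
where the sums run over the blocks.

A block $T\subset E_f$ is negative definite. By Lemma~\ref{tree}(2), $K\cdot T\ge\nu_T$ if $T$ meets $\Et$. Otherwise $T$ is a connected component of $E_f$ and $K\cdot T\ge\nu_T-1$. Thus the first sum is at least $\nu_{E_f}-n$.

For a block $T\subset E_\infty$, we claim that $(P+L)\cdot T\ge\nu_T-1$ if $T$ is pendant and $(P+L)\cdot T\ge\nu_T$ otherwise. For $\nu_T=0$ this is Lemma~\ref{zariski}(2). Let $\nu_T\ge1$, and suppose that $T$ meets the rest of $E$ in $k$ points. Lemma~\ref{tree}(1) gives
\[
(P+L)\cdot T\ge\nu_T-2+k+L\cdot T .
\]
If $k=0$, then $T=E_\infty$, and $\ell\cdot T$ and $h\cdot T$ are both positive. So only the case $k=1$, $L\cdot T=0$ remains. Here either $T$ is pendant and the displayed inequality suffices, or $T$ meets $\Et$ and Lemma~\ref{tree}(2) applies. This proves the claim.

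The pendant blocks and the divergent points outside the blocks are counted by $\sum m_C$, and \eqref{goal} follows.
\end{proof}

The next two lemmas estimate the right hand side in Proposition~\ref{count} by the degrees.

\begin{lemma}\label{infinity}
We have $\delta+\rho+3d\le(2c+1)(a+b)$.
\end{lemma}
\begin{proof}
If a family of binary forms of degree $c$ specializes to a form with $k$ distinct roots, then its discriminant vanishes there to order at least $c-k$. Apply this to $F$, viewed as a binary form in $p$, along a generic line. The discriminant has degree at most $2(c-1)d$, so $\delta\le2(c-1)d$. If $d<a+b$, the lemma follows from $\rho\le c$.

Let $d=a+b$. The part of $F$ of degree $d$ is $x^ay^bF_{ab}(p)$. Let $p_i\in\PP^1$ be the roots of the binary form $F_{ab}$, with multiplicities $n_i$. Taking into account the point at infinity of the generic line, we get $\delta\le2(c-1)d-\sum(n_i-1)$. It suffices to show that $\rho\le\sum\lfloor n_i/2\rfloor$.

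Only components $C$ with $\ell\cdot C>0$ contribute to $\rho$. They dominate the line at infinity, so $p$ is constant on each of them, equal to some $p_i$. Let $T$ be one of the points or pendant blocks counted by $m_C$. It is a connected component of a fibre of $\pi$, the function $p$ equals $p_i$ on it, and it contains a divergent point. The corresponding branch tends to infinity, so $\lim y/x=\lim y'=p_i$ along it. Thus $\pi(T)$ is the point at infinity with slope $p_i$.

The local degree of $\pi$ at $T$ is at least $2$. Otherwise $p$ would descend to a holomorphic map near $\pi(T)$. Exchanging $x$ and $y$ if $p_i=\infty$, the branch would satisfy $z\,du/dz=u-p(z,u)$ in the coordinates $z=1/x$, $u=y/x$. It would then converge by the theorem of Briot and Bouquet.

Finally, take a generic point of $\C^2$ close to a point at infinity whose slope is near $p_i$ but different from $0$ and $\infty$. Its preimages near the various $T$ with value $p_i$ give distinct roots of $F(x,y,\cdot)$ close to $p_i$, and there are only $n_i$ such roots. So there are at most $n_i/2$ such $T$.
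\end{proof}

Let $\cP_{a,b}$ be the space of polynomials in $x,y$ of partial degrees at most $a,b$. We use similar notation for one or three variables. The next proof relates multiplicities of a discriminant to Euler characteristics, an idea found in \cite{Di}.

\begin{lemma}\label{euler}
Put $\chi_0=a+b-2ab$ and $D=6ab-2a-2b+1$. Then $\chi(U)-\chi(h^\circ)$ is at most $1-\chi_0$ if $c=1$, and at most $\chi_0+cD$ if $c\ge2$.
\end{lemma}
\begin{proof}
For $0\ne f\in\cP_{a,b}$, let $\chi(f)$ be the Euler characteristic of $\{f=0\}\subset\C^2$. Its generic value is $\chi_0$. If $f$ is squarefree of bidegree $(a',b')$, the closure of this curve in $\PP^1\times\PP^1$ has Euler characteristic $2(a'+b'-a'b')+\sum\mu$, where $\mu$ runs over its Milnor numbers. It has at most $a'+b'$ points at infinity. Therefore
\begin{equation}\label{chif}
\chi(f)\ge\chi_0+\sum\mu .
\end{equation}
For $c=1$, the curve $h^\circ$ is the normalization of such a curve. So $\chi(h^\circ)\ge\chi_0$, as required.

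Let $c\ge2$. Define a divisor $\{\Delta=0\}$ on $\cP_{a,b}$ by giving each irreducible hypersurface the multiplicity $\chi(f)-\chi_0$, with $f$ generic on it. A generic pencil has only squarefree members, so this divisor is effective by \eqref{chif}. The polynomial $\Delta$ is homogeneous. Let $j(f)$ be its multiplicity at $f$.

Given $f$, choose $g\in\cP_{a,b}$ generic and put $e(f)=2ab-\#\{f=g=0\}$. Then $e(f)$ is at least the sum of $k-1$ over the multiplicities $k$ of the irreducible factors of $f$. It vanishes if $f$ is squarefree of bidegree $(a,b)$. Away from $f$, the pencil $f+\epsilon g$ meets $\{\Delta=0\}$ transversally and at generic points. Fibering $\{fg\ne0\}\subset\C^2$ over $\C^*$ by $-f/g$, we obtain
\[
1-\chi(f)-\chi_0+2ab-e(f)=\sum_{\epsilon\ne0}\big(\chi(f+\epsilon g)-\chi_0\big)=\deg\Delta-j(f).
\]
Generic $f$ gives $\deg\Delta=D$. Hence $\chi(f)=\chi_0+j(f)-e(f)$ for all $f\neq0$.

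Apply a M\"obius transformation to $p$ so that the generic fibre $h$ lies over $\infty$. Let $S'\subset\C^3$ and $U'$ be the remaining parts of $S$ and $U$. Then $\chi(U')=\chi(U)-\chi(h^\circ)$. Put $f_t=F(x,y,t)$, and let $j$ be the generic value of $j(f_t)$. Some partial derivative of $\Delta$ of order $j$ restricts to a nonzero polynomial in $t$. It has degree at most $c(D-j)$ and vanishes to order at least $j(f_t)-j$ at $t$. Since $e(f_t)=0$ for generic $t$, fibering over $t\in\C$ gives
\begin{equation}\label{chiS}
\chi(S')\le\chi_0+j+c(D-j)-\sum_te(f_t).
\end{equation}

Let $r(q)$ be the number of local analytic components of $S'$ at $q$. For a component $\gamma$ of dimension one of the singular locus, let $r_\gamma$ be the generic value of $r$ on $\gamma$, and let $\tilde\gamma$ be the normalization of $\gamma$. Any two local components at $q$ meet along a curve. So $r(q)-1$ is at most the sum of $r_\gamma-1$ over all local branches of the curves $\gamma$ at $q$, with equality outside a finite set. Consequently
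\[
\chi(U')\le\chi(S')+\sum_\gamma(r_\gamma-1)\chi(\tilde\gamma),\qquad \chi(\tilde\gamma)\le1 .
\]
There are three kinds of curves $\gamma$.
\begin{itemize}
\item If neither $p$ nor $(x,y)$ is constant on $\gamma$, then $\tilde\gamma$ has at least two punctures, because $h$ is generic. So $\chi(\tilde\gamma)\le0$.
\item If $\gamma\subset\{p=t\}$, its equation divides $f_t$ at least $r_\gamma$ times. These curves contribute at most $\sum e(f_t)$.
\item If $(x,y)$ is constant on $\gamma$, a generic $f_t$ has Milnor number at least $r_\gamma-1$ at that point. By \eqref{chif}, these curves contribute at most $\chi(f_t)-\chi_0=j$.
\end{itemize}
With \eqref{chiS} we get $\chi(U')\le\chi_0+cD-(c-2)j\le\chi_0+cD$.
\end{proof}

\begin{theorem}\label{main}
Let $0\ne F\in\C[x,y,p]$ have partial degrees at most $a,b,c$. If $abc=0$, every formal Puiseux series solution of $F(x,y,y')=0$ converges. Otherwise
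\[
\nu(F)\le\begin{cases}ab+a+b&\text{if }c=1,\\ ab(3c-1)+a+b&\text{if }c\ge2.\end{cases}
\]
\end{theorem}
\begin{proof}
Every solution solves an irreducible factor of $F$. By Lemma~\ref{points}, only factors with three positive degrees have divergent solutions. On positive triples the stated bound is increasing and superadditive. So we may assume that $F$ is irreducible, of degrees exactly $a,b,c\geq1$, with $\nu(F)>0$. Proposition~\ref{count} and Lemma~\ref{infinity} give
\[
2\nu(F)\le\sum_q\mu_q\le\chi(U)-\chi(h^\circ)-c+(2c+1)(a+b).
\]
By Lemma~\ref{euler}, the right hand side is at most $2(ab+a+b)$ if $c=1$, and at most $2ab(3c-1)+2(a+b)$ if $c\ge2$.
\end{proof}

In particular $\nu(F)\le4abc$ in all cases. The theorem also applies to autonomous equations of the next order.

\begin{corollary}
Let $G(y,y',y'')\ne0$ have degree at most $a$ in $y$, total degree at most $b$ in $(y',y'')$, and degree at most $c$ in $y''$. Up to conjugation and translation of $x$, the equation $G=0$ has at most $\nu(a,b,c)\le 4abc$ divergent Puiseux series solutions.
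\end{corollary}
\begin{proof}
A non-constant solution branch, together with $v=dy/dx$, defines a solution branch of $G(y,v,v\,dv/dy)=0$. This equation has degrees at most $a,b,c$. The formula $dx=dy/v$ recovers the first branch from the second up to translation, and it preserves convergence.
\end{proof}

\begin{example}
No such bound holds for non-autonomous equations of second order. Every multiple of $\sum_{n\ge1}(n-1)!\,x^n$ solves $x(x^2y'-y)'=x^2y'-y$.
\end{example}

\section{Sharpness and Examples}\label{s4}

We construct families of equations with many saddle-nodes. To prove divergence we use a plurisubharmonicity argument, in the spirit of \cite{PM}, which reduces the question to one example.

\begin{lemma}\label{generic}
Let $\alpha\,\partial_t+\beta\,\partial_z$ be a holomorphic family of germs of vector fields vanishing at $0\in\C^2$, parametrized by a connected manifold $\Lambda$. Suppose that each linear part has nonzero trace, and that its kernel is a line other than $t=0$. Then $\alpha z'=\beta$ has a unique formal solution $z=\sum_{n\ge1}z_nt^n$ tangent to the kernel, and the $z_n$ are holomorphic on $\Lambda$.

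Suppose that $\limsup|\zeta_n/n!|^{1/n}>0$ at some point of $\Lambda$, where $\zeta_n$ is either $z_n$ or the derivative of $z_n$ along a fixed tangent vector. Then the solution diverges for almost every parameter.
\end{lemma}
\begin{proof}
After subtracting $z_1t$ from $z$, the equation takes the form $z=f(t,z)z'+g(t,z)$, with $f$ in the ideal $(z,t^2)$ and $g$ in $(t,z)^2$. This determines $z_2,z_3,\dots$ recursively. Locally on $\Lambda$, choose common majorants $\bar f,\bar g$ in the same ideals. By the implicit function theorem applied to $w/t$, the equation $w=\bar f(t,w)w/t+\bar g(t,w)$ has a convergent solution $\sum_{n\ge2}w_nt^n$. Using $i!\,k!\le(i+k-1)!$ for $i,k\ge1$, induction gives $|z_n|\le(n-1)!\,w_n$ for $n\geq2$.

The plurisubharmonic functions $\frac1n\log|z_n/n!|$ are therefore locally uniformly bounded above. By the hypothesis and Cauchy's estimate, they do not tend to $-\infty$ locally uniformly. So a subsequence converges in $L^1_{\rm loc}(\Lambda)$ \cite[Theorem 4.1.9]{Ho}. A further subsequence has a finite limit almost everywhere, and the series diverges wherever it does.
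\end{proof}

A dot will denote the derivative with respect to a parameter $\epsilon$ at $\epsilon=0$.

\subsection{Equations of degree one in the derivative}\label{s41}

\begin{theorem}
For all $a,b\ge1$ we have $\nu(a,b,1)=ab+a+b$.
\end{theorem}
\begin{proof}
Consider the equations
\[
\frac{y'}{1-y'}=g(x,y):=\kappa+\sum_{i=1}^a\frac{v_i}{x-\xi_i}+\sum_{j=1}^b\frac{u_j}{y-\eta_j},
\]
with distinct $\xi_i$ and distinct $\eta_j$. After clearing denominators, they have degrees at most $a,b,1$. Their vector field is $(1+g)\partial_x+g\,\partial_y$.

Near $(\xi_i,\eta_j)$, multiply the field by $(x-\xi_i)(y-\eta_j)$. The linear part becomes $(v_i(y-\eta_j)+u_j(x-\xi_i))(\partial_x+\partial_y)$. So Lemma~\ref{generic} applies on the set where $v_i(u_j+v_i)\ne0$. For $g=1/x-1/(2y)$, the equation reads
\[
y=\frac x2+xy\,\frac{y'}{1-y'} .
\]
The expansion of $y'/(1-y')$ in powers of $y'-1/2$ is $1+4(y'-1/2)+\cdots$, with positive coefficients. Hence the solution $y=x/2+x^2/2+\cdots$ has positive coefficients, and $y_{n+1}\ge2ny_n$ for $n\geq2$. Almost every equation of the family thus has a divergent branch through each of the $ab$ points $(\xi_i,\eta_j)$.

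Next let $y_0$ be a simple zero of $g(\infty,y)$. With $t=1/x$, the field is $-t^2(1+g)\partial_t+g\,\partial_y$, and Lemma~\ref{generic} applies at $(0,y_0)$. The pairs formed by an equation and such a zero make up a connected manifold, since $y_0$ can replace $\kappa$ as a parameter. For $g=1-1/y+\epsilon/x$, the solution is $y=1$ at $\epsilon=0$, and $\dot y'=\dot y+1/x$. So $\dot y=\sum_{n\geq1}(-1)^n(n-1)!\,x^{-n}$. This gives $b$ divergent branches at $x=\infty$ for almost every equation.

Finally, $x'=dx/dy$ satisfies $x'/(1-x')=-1-g$, an equation of the same type. So there are also $a$ divergent branches along which $x$ is finite and $y$ tends to infinity. Theorem~\ref{main} gives the opposite inequality.
\end{proof}

\subsection{Equations of higher degree}\label{s42}

Put $G=F_x+pF_y$. Near a point of $\C^3$ where $F=F_p=G=0$ and $F_y\ne0$, the surface is a graph $y=\psi(x,p)$. The foliation is defined by $\psi_p\partial_x+(p-\psi_x)\partial_p$, which has trace $1$. Its Milnor number is the colength of the ideal $(F,F_p,G)$. We call the point \emph{simple} if this number is $2$ and the kernel of the linear part is transverse to $x=\mathrm{const}$. Lemma~\ref{generic} applies to families of simple points, and the series $p(x)$ that it provides is the derivative of the solution $\psi(x,p(x))$. The idea is to make $F_p$ or $G$ a square modulo the other equations.

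\begin{theorem}
If $a,b\ge2$ are even and $c\ge5$ is odd, then $\nu(a,b,c)\ge ab(3c-4)$. Consequently $\nu(a,b,c)\sim3abc$ as $\min(a,b,c)\to\infty$.
\end{theorem}
\begin{proof}
Let $c=2m+1$ and $F=F_0+\int_0^pH^2\,dp$, with $F_0\in\cP_{a,b}$ and $H=\sum H_ip^i\in\cP_{a/2,b/2,m}$. Consider the variety of triples $(F_0,H,q)$ such that $H=F=G=0$ at $q\in\C^3$. For given $q$, these are one linear condition on $H$ and two independent affine conditions on $F_0$. So the variety is smooth and connected, of the same dimension as the parameter space.

It contains the origin for the equation $y=x^2+y'^3$. This point is simple. The solution $x^2+8x^3+\cdots$ has positive coefficients, with $y_{n+1}\ge12ny_n$ for $n\ge3$. By Lemma~\ref{generic}, for almost all $(F_0,H)$, each solution of $H=F=G=0$ in $\C^3$ is a transversal intersection and carries a divergent branch.

We count these points on the surface $\Sigma=\{H=0\}\subset(\PP^1)^3$. Put $\sigma=1/p$. On $\Sigma$ we have $H(x,y,\tau p)=p^{m-1}\Theta(\tau)$, where
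\[
\Theta(\tau)=H_{m-1}(\tau^{m-1}-\tau^m)+\sigma H_{m-2}(\tau^{m-2}-\tau^m)+O(\sigma^2).
\]
Therefore, on $\Sigma$,
\begin{align*}
\sigma^{c-2}F&=\int_0^1\Theta^2d\tau+O(\sigma^3),\\
\sigma^cG&=2\int_0^1\Theta\,\big(\tau^m\partial_yH_m+O(\sigma)\big)\,d\tau+O(\sigma^4).
\end{align*}
So $F$ and $G$ define sections of tridegrees $(a,b,c-2)$ and $(a,b,c)$ on $\Sigma$. Their intersection number is $ab(3c-3)$.

For generic $H$, their common zeros with $\sigma=0$ are the $ab/2$ points $H_m=H_{m-1}=0$. There $H_{m-1}$ and $\sigma H_{m-2}$ are coordinates on $\Sigma$. The initial forms of the two sections are a positive definite quadratic form and a nonzero multiple of a real linear form. These are coprime, so each of the points has multiplicity $2$.

For generic parameters there are no common zeros with $p$ finite and $(x,y)$ at infinity. Indeed, at a given point of this boundary surface the three equations impose three independent conditions on $(F_0,H)$. The exceptions are the curves $\{x=\infty,\,p=0\}$ and $\{x=y=\infty\}$, where they impose two. Thus $ab(3c-4)$ points lie in $\C^3$. The last assertion follows from the monotonicity of $\nu$ and Theorem~\ref{main}.
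\end{proof}

To reach the upper bound exactly we need a less explicit family. Let $a,b\geq2$ be even and let $c=2m-1\ge50ab$. We use the coordinate $s=p/(1-p)$. For $\Phi\in\cP_{a,b,c}$, the equation $\Phi(x,y,s)=0$ corresponds to $F=(1-p)^c\Phi$, which has degrees at most $a,b,c$. Put
\[
\theta_s=(1+s)\partial_x+s\,\partial_y,\qquad \cL=\partial_s+\theta_s-s:\ \cP_{a,b,c}\to\cP_{a,b,c+1}.
\]
Let $\cZ$ be the set of those $Q=\sum Q_is^i\in\cP_{a/2,b/2,m}$ for which $Q^2=\cL\Phi$ for some $\Phi\in\cP_{a,b,c}$. The rank argument in the next proof is modelled on \cite{Bi}.

\begin{lemma}\label{quadrics}
The polynomial $\Phi$ is determined by $Q$, and $\cZ$ is an irreducible variety. For every $\tau\in\C$, the map
\[
\cZ\to\cP_{a,b}\times\cP_{a/2,b/2}^3,\qquad Q\mapsto(\Phi|_{s=\tau},\,Q|_{s=\tau},\,Q_m,\,Q_{m-1})
\]
is surjective, with irreducible fibres of constant dimension. Each fibre contains a smooth point of $\cZ$ at which the map is a submersion.
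\end{lemma}
\begin{proof}
For $\tau\in\C\cup\{+\infty\}$ define $I_\tau:\cP_{a,b,c+1}\to\cP_{a,b}$ by
\[
I_\tau(R)=\int_{-\infty}^\tau R(x+s+s^2/2,\,y+s^2/2,\,s)\,e^{-s^2/2}\,ds .
\]
Then $I_\infty(\cL\Phi)=0$. For finite $\tau$, $I_\tau(\cL\Phi)$ is $e^{-\tau^2/2}$ times a fixed translate of $\Phi|_{s=\tau}$. So $\cL$ is injective. As $I_\infty$ is surjective, comparing dimensions shows that its kernel is the image of $\cL$. Hence $\cZ=\{I_\infty(Q^2)=0\}$.

A fibre is therefore cut out by prescribing the $r=2(a+1)(b+1)$ coefficients of $I_\infty(Q^2)$ and $I_\tau(Q^2)$. These are quadratic functions on an affine space with direction $\cP_{a/2,b/2}\otimes(s-\tau)\cP_{m-3}$. We claim that every nontrivial linear combination of their quadratic parts has rank at least $2r+1$.

Such a combination is $\eta_1I_\infty(Q^2)+\eta_2I_\tau(Q^2)$, with linear forms $\eta_1,\eta_2$ on $\cP_{a,b}$. Choose a monomial $M$ of least total degree on which $\eta_1,\eta_2$ do not both vanish. Write $M=M_1M_2$ with $M_i\in\cP_{a/2,b/2}$. On pairs $(M_1u_1(s),M_2u_2(s))$, the associated bilinear form is $\lambda(u_1u_2)$, where
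\[
\lambda(u)=\eta_1(M)\int_{-\infty}^{\infty}ue^{-s^2/2}ds+\eta_2(M)\int_{-\infty}^{\tau}ue^{-s^2/2}ds .
\]
We have $\lambda\ne0$, as $u=s$ and $u=1$ show. Put $\sigma=s-\tau$. The functional $\lambda$ vanishes on $u'-su$ whenever $\sigma$ divides $u$.

Suppose that $\lambda(u_1u_2)$ has rank $k<m/2$ on $\cP_m$. Then $\lambda(g\cP_m)=0$ for some $g\ne0$ of degree at most $k$. In general, $\lambda(g\cP_l)=0$ implies $\lambda(\sigma g'\cP_{l-2})=0$, as one sees by taking $u=\sigma gv$ with $v\in\cP_{l-2}$. A polynomial of degree $k$ in the operator $\sigma\partial_s$ isolates one term of $g$. So $\lambda(\sigma^i\cP_{m-2k})=0$ for some $i$, and two consecutive moments $\lambda_i=\lambda(\sigma^i)$ vanish. But $(i+1)\lambda_i=\tau\lambda_{i+1}+\lambda_{i+2}$ for all $i\ge0$. This forces $\lambda=0$, a contradiction. Restriction to $(s-\tau)\cP_{m-3}$ lowers the rank by at most $6$, and $m/2-6\ge9ab+1\ge2r+1$. The claim follows.

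Homogenize the $r$ equations. By the claim, their Jacobian matrix drops rank only on a set of codimension at least $(2r+1)-(r-1)=r+2$. They therefore define a cone which is a complete intersection and is regular in codimension one. It is normal and connected, hence irreducible. The same argument applies to the quadratic parts, so the cone does not lie in the hyperplane at infinity. Thus the fibre is non-empty and irreducible of codimension $r$, and the Jacobian has rank $r$ at its generic point. Applied to the equations of $\cZ$ alone, the argument shows that $\cZ$ is irreducible.
\end{proof}

\begin{theorem}
If $a,b\ge2$ are even and $c\ge50ab$ is odd, then
\[
\nu(a,b,c)=ab(3c-1)+a+b .
\]
\end{theorem}
\begin{proof}
We show that almost every $Q\in\cZ$ gives an extremal equation. For $\tau\in\C$, write $f=\Phi|_{s=\tau}$ and $g=Q|_{s=\tau}$. Then
\begin{equation}\label{Phis}
\Phi_s|_{s=\tau}=g^2+\tau f-\theta_\tau f .
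\end{equation}
By Lemma~\ref{quadrics}, $k$ independent linear conditions on $(f,g)$ define an irreducible subvariety of $\cZ$ of codimension $k$. Moreover, any holomorphic curve $\epsilon\mapsto(f,g)$ lifts locally to the smooth part of $\cZ$. Consider in $(\PP^1)^3$ the system
\begin{equation}\label{system}
\Phi_s=c\,\Phi-s\Phi_s=Q=0 .
\end{equation}
Its B\'ezout number is $2abm+2ab(c-1)=ab(3c-1)$. On the plane $s=\tau$ it is equivalent to $f=\theta_\tau f=g=0$.

We first show that for generic $Q$ it has no solution outside $\C^3$. At a point with $s$ finite and $(x,y)$ at infinity, the system imposes three independent conditions on $(f,g)$. The exceptions are the curves $\{x=\infty,\,s=0\}$, $\{y=\infty,\,s=-1\}$ and $\{x=y=\infty\}$, where it imposes two. So these points are avoided.

At $s=\infty$ the system reads $\Phi_c=\Phi_{c-1}=Q_m=0$, where $\Phi=\sum\Phi_is^i$. With $\mathcal{M}=\partial_x+\partial_y-1$, we have
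\[
\mathcal{M}\Phi_c=Q_m^2,\qquad \mathcal{M}\Phi_{c-1}=2Q_mQ_{m-1}-\partial_x\Phi_c ,
\]
and $\mathcal{M}^{-1}R=-\int_0^\infty e^{-t}R(x+t,y+t)\,dt$. Take $Q_m=x^{a/2}y^{b/2}$. Then $Q_m=\Phi_c=0$ has finitely many solutions $(x_0,y_0)$ in $\PP^1\times\PP^1$, all of them in $\C^2$. At each one, $\Phi_{c-1}$ is a non-constant affine function of $Q_{m-1}$. To see this, choose $Q_{m-1}$ complex conjugate to $Q_m$ along the half-line $(x_0+t,y_0+t)$. So a generic $Q_{m-1}$ leaves no solution at $s=\infty$. Since this is an open condition, it holds for generic $Q$.

Next let $\cI\subset\cZ\times\C^3$ be defined by \eqref{system}. Its components have dimension at least $\dim\cZ$, and its fibres over $\C^3$ are irreducible of dimension $\dim\cZ-3$. So $\cI$ is irreducible of dimension $\dim\cZ$. For $s\neq-1$ we have $(F,F_p,G)=(\Phi,\Phi_s,Q^2)$ locally. Hence a simple point is a transversal solution of \eqref{system}.

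Take $\tau=0$, $f=-y+\epsilon x^2$ and $g=x$. By \eqref{Phis},
\[
\Phi=-y+\epsilon x^2+(x^2-2\epsilon x)s+O(s^2).
\]
The origin solves \eqref{system} for all $\epsilon$. For $\epsilon=0$ it is a simple point, with solution $y=0$. Differentiation gives $\dot y=x^2+x^2\dot y'$, so $\dot y=\sum_{n\ge2}(n-1)!\,x^n$. Apply Lemma~\ref{generic} to the simple points in the smooth part of $\cI$. For almost every $Q$, the system has $ab(3c-1)$ distinct solutions, and each carries a divergent branch.

Now take $\tau=0$ and let $y_0$ be a simple root of the coefficient of $x^a$ in $f$, at which the coefficient of $x^{a/2}$ in $g$ does not vanish. A generic $Q$ has $b$ such roots, and the pairs $(Q,y_0)$ form an irreducible variety. By \eqref{Phis}, near $(x,y,s)=(\infty,y_0,0)$ the equation can be solved as $y'=k(1/x,y)$, with $k(0,y_0)=0\ne k_y(0,y_0)$. So Lemma~\ref{generic} applies with $t=1/x$. For $f=x^{a-1}(\epsilon-xy)$ and $g=x^{a/2}$, we find $\dot y=1/x+\dot y'$. Hence $\dot y=\sum_{n\geq1}(-1)^{n-1}(n-1)!\,x^{-n}$, and we obtain $b$ further divergent branches.

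Finally, the same argument applies with $\tau=-1$ and with $x$ regarded as a function of $y$. For $f=y^{b-1}(\epsilon-xy)$ and $g=y^{b/2}$, we find $\dot x=1/y-d\dot x/dy$, so $\dot x=\sum_{n\geq1}(n-1)!\,y^{-n}$. This gives $a$ divergent branches at $y=\infty$.

All these branches have distinct centers in $(\PP^1)^3$. Their number is $ab(3c-1)+a+b$, which is the bound of Theorem~\ref{main}.
\end{proof}

\end{document}
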